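# On the algebraization of webs of maximal $p$-rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $n\ge2$, $1\le p<r$ and $d\ge p(n-1)+2$. We show that a $d$-web of codimension $r$ in dimension $rn$ whose abelian relations of degree $p$ attain Hénaut's bound is parallelizable and dual to a cone over $d$ points. The only exceptions occur for $n\ge3$, when $d=(p+1)(n-1)+1$ or when $p=1$ and $n+2\le d\le 2n-1$. In each of these cases we construct a web of maximal $p$-rank which is not algebraizable.

---

A $d$-web of codimension $r$ on a germ of complex manifold of dimension $rn$ is given by $d$ submersions $u_j$ onto $\mathbb C^r$ in general position. It has abelian relations in each degree $p$ from $0$ to $r$, namely the identities $\sum u_j^*\omega_j=0$ between $p$-forms. For $p=0$ they are the solutions of Abel's functional equation in vector variables,
$$f_1(u_1)+\dots+f_d(u_d)=0 .$$

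The dimension of the space of these relations is the *$p$-rank* of the web. Hénaut [He] proved that it is at most
$$\rho_p=\binom rp\sum_{h\ge0}\binom{r-1+h}{r-1}\big(d-(p+h)(n-1)-1\big)^+ ,$$
and that this bound is sharp. Must a web which attains it be dual to a projective variety? In top degree $p=r$ this is the algebraization problem of Chern and Griffiths, treated in [Tr] and [PT]. We answer the question in all the other degrees, for $r\geq 2$.

**Theorem.** *Let $1\le p<r$ and $d\ge p(n-1)+2$. Call $(n,p,d)$ exceptional if $n\ge3$ and either $d=(p+1)(n-1)+1$, or $p=1$ and $n+2\le d\le2n-1$.*

*If $(n,p,d)$ is not exceptional, every web of $p$-rank $\rho_p$ is isomorphic to the web dual to a cone over $d$ points of $\mathbb P^{n-1}$.*

*If it is exceptional, some web of $p$-rank $\rho_p$ is not algebraizable.*

For smaller $d$ the bound is zero, and the answer for $p=0$ is the same as for $p=1$. More precise statements follow.

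## 1. Introduction

We first fix the definitions and describe the model webs. We then state the results and relate them to earlier work. All objects are holomorphic unless they are called formal.

### 1.1. Webs and relations of degree $p$

Throughout, $r\ge2$, $n\ge2$, $\nu=n-1$ and $W=\mathbb C^r$.

**Definition 1.1.** A *$d$-web* $\mathcal T$ on a germ $(M,o)$ of dimension $rn$ is a family of $d>n$ foliations, defined by maps $u_j:(M,o)\to(W,0)$ any $n$ of which form a coordinate system. A *relation of degree $p$* is a $d$-tuple of $p$-forms $u_j^*\omega_j$ with sum zero. We write $A^p$ for the space of these relations, and $Z^p$ for the subspace of those with closed components.

A $p$-form on a vector space has *weight* $k$ if its coefficients are homogeneous of degree $k-p$. For $1\le p\le r$, let $\Phi_k$ be the space of closed $p$-forms of weight $k$ on $W$, and put
$$\sigma_p=\sum_{k\ge p}\dim\Phi_k\cdot(d-k\nu-1)^+ .$$
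We shall recover in §3.1 the bound $\dim Z^p\le\sigma_p$. The exterior derivative preserves weights, so the Poincaré lemma gives
$$\rho_0=d-1+\sigma_1,\qquad \rho_p=\sigma_p+\sigma_{p+1}\quad(1\le p<r).\tag{1}$$

### 1.2. Algebraic webs and cones

Take $d$ smooth germs of dimension $r$ in $\mathbb P^{r+n-1}$, transverse to an $(n-1)$-plane $H$ at points in general position. Intersecting them with nearby planes defines a web on the Grassmannian at $H$. Such a web is called *Grassmannian*. It is *algebraic* if the germs belong to a projective variety of dimension $r$ and degree $d$. A web is *algebraizable* if it is isomorphic to an algebraic web, and *parallelizable* if it is isomorphic to one defined by linear maps.

Let $\xi=(\xi_{j\alpha})$ be a $d\times n$ matrix whose rows represent points in general position in $\mathbb P^{n-1}$. We denote by $\mathcal T(\xi)$ the web on $W^n$ defined by
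$$\pi_j(x_1,\dots,x_n)=\sum_\alpha\xi_{j\alpha}x_\alpha .$$
It is algebraic. Indeed, the plane $\{[s:\sum s_\alpha x_\alpha]\}\subset\mathbb P(\mathbb C^n\oplus W)$ meets the cone with vertex $\mathbb P(W)$ over the $d$ points at the points $[\xi_j:\pi_j(x)]$.

**Definition 1.2.** The configuration $\xi$ is *extremal* if its points lie on a rational normal curve, or if $d=2n$ and they impose only $2n-1$ conditions on quadrics.

### 1.3. Rigidity results

In the next two statements, $1\le p<r$ and $d\ge p\nu+2$.

**Theorem 1.3.** *If $(n,p,d)$ is not exceptional, the following are equivalent:*

1. *$\dim A^p=\rho_p$;*
2. *$\dim Z^p=\sigma_p$;*
3. *$\mathcal T$ is isomorphic to $\mathcal T(\xi)$ for an extremal configuration $\xi$.*

The webs in (3) have maximal rank in all degrees. Thus maximality in one degree $p<r$ forces it in every other degree.

**Theorem 1.4.** *If $(n,p,d)$ is exceptional, there is a web with $\dim A^p=\rho_p$ and $\dim Z^p=\sigma_p$ which is neither parallelizable nor isomorphic to a Grassmannian web.*

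For functions we obtain the following.

**Corollary 1.5.** *If $d=n+1$ or $d\ge2n$, the equation $\sum f_j(u_j)=0$ has $\rho_0$ independent solutions if and only if $\mathcal T\simeq\mathcal T(\xi)$ with $\xi$ extremal. This fails for $n+2\le d\le2n-1$.*

When $r=1$, the theorem of Lie and Wirtinger relates double translation hypersurfaces to theta divisors of Jacobians; see [Ch]. When $r\ge2$ there is a single extremal object.

**Corollary 1.6.** *Let $(X,0)\subset\mathbb C^N$ be a smooth germ of dimension $rn$, contained in no hyperplane. Suppose that it has two parametrizations*
$$a_1(u_1)+\dots+a_n(u_n)=a_{n+1}(u_{n+1})+\dots+a_{2n}(u_{2n}),$$
*where $a_j:(W,0)\to(\mathbb C^N,0)$ and the maps $u_j:X\to W$ form a web. Then $N\le rn+r(r+1)/2$. If equality holds, $X$ is linearly equivalent to the germ of*
$$\{(x_1,\dots,x_n,\;x_1^2+\dots+x_n^2)\}\subset W^n\times\operatorname{Sym}^2W .$$

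### 1.4. Notes on earlier work

Relations of arbitrary degree go back to Griffiths [Gr]. The bound $\rho_r$ is due to Chern and Griffiths [CG], and the other bounds to Hénaut.

For $p=r$ and $d\ge(r+1)\nu+2$, algebraization was proved by Trépreau [Tr] when $r=1$ and $n\ge3$. Pirio and Trépreau [PT] proved it for $r\ge2$, except when $n\ge3$ and $d=(r+2)\nu+1$. There it holds in a generalized sense, and Pirio [Pi] found non-Grassmannian examples. By Theorem 1.3 this value of $d$ is not special when $p<r$.

Less was known for $p<r$. Goldberg [Go] studied a $1$-rank problem for $n=2$, assuming from the outset that the tangent webs have the form $\mathcal T(\xi)$. Lehmann [Le] obtained smaller bounds and curvature obstructions for generic ("ordinary") webs. We know of no earlier general description of the case of equality in Hénaut's bounds.

From [PT] we take the reduction to tangent webs and the idea of reading a tensor product structure from their homogeneous relations. Lemma 2.1 adapts the argument of [CG], and the normalization by $n+1$ foliations is due to Akivis [Ak]. The interpolation in §4.1 is that of the Poincaré–Blaschke method, as used in [Tr] and [PT]. It leads here to a Veronese web in the sense of Gelfand and Zakharevich, which we study through the transition function of its twistor space, as in [Za].

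## 2. Constant webs of maximal rank

In this chapter the web is defined by linear maps $\pi_j:V\to W$. We bound its homogeneous relations and show that equality singles out the webs $\mathcal T(\xi)$. We end with a lemma on vector fields.

### 2.1. The bound

Let $R_k\subset\Phi_k^d$ be the space of solutions of $\sum\pi_j^*\omega_j=0$. By polarization, an element of $\Phi_k$ is a $k$-linear form on $W$, symmetric in its first $k-p$ arguments and alternating in the last $p$. The space $\Phi_k$ contains the *monomial forms*
$$\lambda_1^{k-p}\,\mathrm d\lambda_1\wedge\dots\wedge \mathrm d\lambda_p,$$
where the $\lambda_i\in W^*$ are independent.

A *block* is a set $B$ of $\nu$ indices. For $j\notin B$, the map $\pi_j$ is an isomorphism from $V_B=\bigcap_{i\in B}\ker\pi_i$ onto $W$.

**Lemma 2.1.** *Let $1\le p\le r$. A nonzero element of $R_k$ has at least $k\nu+2$ nonzero components, and*
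$$\dim R_k\le\dim\Phi_k\cdot(d-k\nu-1)^+ .\tag{2}$$
*Suppose that equality holds, that $|J|=k\nu+2$ and that $j\in J$. Then each $\omega\in\Phi_k$ is the $j$-th component of exactly one relation supported in $J$.*

*Proof.* Suppose that at most $k\nu$ components other than $\omega_i$ are nonzero. Cover their indices by blocks $B_1,\dots,B_k$ not containing $i$. Evaluating the relation on $V_{B_1}\times\dots\times V_{B_k}$ gives $\omega_i=0$.

So the projection of $R_k$ to any $(d-k\nu-1)^+$ components is injective. In case of equality it is bijective, and we apply this to $j$ and the indices outside $J$. ∎

From now on $1\le p<r$.

### 2.2. The webs $\mathcal T(\xi)$

Let $L\subset\mathbb C^d$ be the span of the columns of $\xi$. Then $V=W\otimes L$ and $\pi_j(w\otimes\eta)=\eta_jw$. We multiply vectors of $\mathbb C^d$ coordinatewise. Let $L^k$ be the span of the products of $k$ elements of $L$, and $K_k$ its orthogonal for the pairing $\langle a,b\rangle=\sum a_jb_j$. Evaluating a relation on decomposable vectors shows that
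$$R_k=K_k\otimes\Phi_k .\tag{3}$$
The same description holds for forms which are not required to be closed.

**Lemma 2.2.** *If $\dim L^k=k\nu+1<d$ for some $k\ge2$, then $\xi$ is extremal. If $\xi$ is extremal, then $\dim L^k=\min(d,k\nu+1)$ for all $k$, and $K_p\cdot L^{p-1}=K_1$ whenever $d\ge p\nu+2$.*

*Proof.* Choose a set $I$ such that $L^k\to\mathbb C^I$ is bijective, and a disjoint set $B$ of $\min(\nu,d-|I|)$ indices. Some $\eta\in L$ vanishes on $B$ and nowhere on $I$, and $L$ maps onto $\mathbb C^B$. Hence $L^{k+1}$ maps onto $\mathbb C^{I\cup B}$, so that
$$\dim L^{k+1}\ge\min(d,\dim L^k+\nu).$$

Under the first hypothesis this gives $\dim L^2=2n-1$ and $d\ge2n$. If $d>2n$ we apply Castelnuovo's lemma [GH, Ch. 4, §3]: at least $2n+1$ points in general position in $\mathbb P^{n-1}$ which impose only $2n-1$ conditions on quadrics lie on a rational normal curve.

Now let $\xi$ be extremal. The formula for $\dim L^k$ is clear on a rational normal curve, and follows from the inequality above when $d=2n$.

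Clearly $K_p\cdot L^{p-1}\subset K_1$. Each set $I$ of $n+1$ indices supports exactly one line of $K_1$, and these lines span $K_1$. Add to $I$ a further $p-1$ disjoint blocks. By Lemma 2.1 and (3), the resulting set is exactly the support of some $c\in K_p$. Multiplying $c$ by elements of $L$ which vanish exactly on these blocks gives a generator of the line supported on $I$. ∎

In particular, for extremal $\xi$ the web $\mathcal T(\xi)$ attains the bounds $\rho_p$ and $\sigma_p$ in every degree.

### 2.3. The tensor product structure

**Proposition 2.3.** *Let $k\ge\max(p,2)$ and $d\ge k\nu+2$. If equality holds in (2), the web is linearly isomorphic to $\mathcal T(\xi)$, where $\xi$ is extremal and*
$$\xi_{j\alpha}=\delta_{j\alpha}\ \ (j\le n),\qquad \xi_{n+1,\alpha}=1,\qquad \xi_{j1}=1\ \ (j>n).\tag{4}$$

*Proof.* Fix $i\ne j$. For a block $B$ avoiding $i$ and $j$, put $\phi_B=\pi_j\circ(\pi_i|_{V_B})^{-1}\in \mathrm{GL}(W)$. We claim that these maps are all proportional.

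Let $J$ be the union of $\{i,j\}$ and of disjoint blocks $B_1,\dots,B_k$, taken in any order. A relation supported in $J$ satisfies
$$\omega_i(w_1,\dots,w_k)=-\omega_j(\phi_{B_1}w_1,\dots,\phi_{B_k}w_k),$$
and $\omega_j\in\Phi_k$ is arbitrary by Lemma 2.1.

If $p=1$, the left side is symmetric. Taking $\omega_j=\mathrm d(\lambda^k)$ shows that $\lambda\phi_{B_1}$ and $\lambda\phi_{B_2}$ are proportional for every $\lambda$. If $p\ge2$, the left side vanishes when $w_{k-1}=w_k=w$. Taking monomial forms for $\omega_j$ shows that $\phi_{B_{k-1}}w$ and $\phi_{B_k}w$ are proportional for every $w$. In both cases the $\phi_{B_s}$ are proportional.

It follows that $\omega_i=c_B\,\phi_B^*\omega_j$ for every block $B\subset J\setminus\{i,j\}$, with $c_B\ne0$ independent of $\omega_j$. Since $k\ge2$, any two blocks $B,B'$ avoiding $i,j$ lie in a common $J$. So $\phi_B\phi_{B'}^{-1}$ acts on $\Phi_k$ by a scalar. It therefore preserves the kernel of each monomial form, that is, every subspace of codimension $p$. As $0<p<r$, it is a scalar. This proves the claim.

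Take $x_\alpha=\pi_\alpha$ for $\alpha\le n$ as coordinates, and write $\pi_j=\sum C_{j\alpha}x_\alpha$ for $j>n$. The $C_{j\alpha}$ are invertible. Replacing $\pi_\alpha$ by $C_{n+1,\alpha}\pi_\alpha$, we may assume that $C_{n+1,\alpha}=\mathrm{Id}$.

Let $j>n+1$ and $i=\alpha$. The blocks $\{1,\dots,n\}\setminus\{\alpha\}$ and $\{1,\dots,n+1\}\setminus\{\alpha,\beta\}$ give the maps $C_{j\alpha}$ and $C_{j\alpha}-C_{j\beta}$. So $C_{j\alpha}$ and $C_{j\beta}$ are proportional. Replacing $\pi_j$ by $C_{j1}^{-1}\pi_j$ yields $\mathcal T(\xi)$ with (4). Finally, $\xi$ is extremal by (3) and Lemma 2.2. ∎

### 2.4. A lemma on Lie derivatives

**Lemma 2.4.** *Let $S$ be a homogeneous polynomial vector field of degree at least $2$ on $W$.*

*(a) If $\mathcal L_S\Phi_k=0$ for some $k\ge p$, then $S=0$.*

*(b) If $S$ is quadratic and $\mathcal L_S^2\Phi_k=0$ for some $k>p$, then $S=0$.*

*Proof.* (a) We prove more: it suffices that $\mathcal L_S\omega$ be a multiple of $\omega$ by a rational function, for a generic monomial form $\omega$. The same is then true for $\mathrm d\lambda_1\wedge\dots\wedge \mathrm d\lambda_p$. So the Jacobian matrix of $S$ preserves a generic subspace of codimension $p$, hence all of them, and is equal to $f\cdot\mathrm{Id}$. For $a\ne b$ we get $\partial_bf=\partial_a\partial_bS^a=0$. Thus $f$ is constant and $S=0$.

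(b) Suppose first that $S$ is not a multiple of the Euler field $E$. For generic $\lambda_1,\lambda_2$, the function $f=\lambda_2/\lambda_1$ then has $Sf\ne0$.

If $p=1$, the operator $S^2$ kills $F=\lambda_1^k$, $fF$ and $f^2F$. This contradicts
$$S^2(f^2F)-2fS^2(fF)+f^2S^2F=2(Sf)^2F .$$
If $p\ge2$, the operator $\mathcal L_S^2$ kills both the monomial form $\omega$ and $f\omega\in\Phi_k$. Hence $(S^2f)\,\omega+2(Sf)\,\mathcal L_S\omega=0$. The proof of (a) gives $S=0$, again a contradiction.

So $S=\mu E$ with $\mu$ linear. If $\mu\ne0$, take a monomial form $\omega$ with $\lambda_1=\mu$. Then $\mathcal L_S\omega=(k+1)\mu\omega$ and $\mathcal L_S^2\omega=(k+1)(k+2)\mu^2\omega\ne0$. Hence $\mu=0$. ∎

## 3. Tangent webs and their variation

We return to arbitrary webs. Chapter 2 attaches a configuration $\xi(x)$ to each point of a web of maximal rank. The main result of this chapter is that $\xi(x)$ does not depend on $x$, which has no counterpart for $p=r$. We then settle the case $d=2n$ with $n\ge3$.

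### 3.1. The tangent web

The maps $\mathrm du_j(x)$ define a constant web $\mathcal T_x$ on $T_xM$. Filter $Z^p$ by the order of vanishing at $x$. Taking leading parts embeds the graded pieces in the spaces $R_k(\mathcal T_x)$. So Lemma 2.1 gives $\dim Z^p\le\sigma_p$ for $1\le p\le r$.

*Until the end of §4.3 we assume that $1\le p<r$, $d\ge p\nu+2$, $d\ge2n$ and $\dim Z^p=\sigma_p$.* We write
$$d-2=\kappa\nu+\varepsilon,\qquad0\le\varepsilon\le\nu-1,$$
so that $\kappa\ge\max(p,2)$.

A basis of $Z^p$ remains independent at every $x$ near $o$. So for all such $x$ and all $k$, equality holds in (2) for $\mathcal T_x$, and

> $(*)$ every element of $R_k(\mathcal T_x)$ is the leading part at $x$ of a closed relation of $\mathcal T$.

Apply Proposition 2.3 with $k=\kappa$. Its normalizations depend holomorphically on $x$. We obtain $W$-valued $1$-forms $m_1,\dots,m_n$ forming a coframe, invertible matrices $G_j(x)$, and extremal configurations $\xi(x)$ satisfying (4), such that
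$$\mathrm du_j=G_jl_j,\qquad l_j=\sum_\alpha\xi_{j\alpha}m_\alpha .\tag{5}$$

### 3.2. The configuration is constant

Fix a point $x$ and local coordinates centred at $x$. Identify $T_xM$ with $W\otimes L$, where $L=L(x)$. After composing each $u_j$ with an affine map, we have $G_j(x)=\mathrm{Id}$ and
$$u_j(X)=\pi_jX+\tfrac12Q_j(X,X)+\cdots,$$
with $Q_j$ bilinear and symmetric. Put $\Gamma_j=\mathrm dG_j(x)$, and $Q_\varphi=\sum\varphi_jQ_j$ for $\varphi\in K_1$.

If $\eta=\xi(x)a$ with $a\in\mathbb C^n$, put $\partial_X\eta=(\partial_X\xi)a$. Differentiate (5) along $X$, multiply by $\varphi_j$ and sum over $j$. The derivatives of the $m_\alpha$ disappear because $\varphi\perp L$, and we find
$$Q_\varphi(X,w\otimes\eta)=\sum_j\varphi_j\eta_j\,\Gamma_j(X)w+\langle\varphi,\partial_X\eta\rangle\,w .\tag{6}$$

**Proposition 3.1.** *The expression $Q_\varphi(w_0\otimes\eta_0,w_1\otimes\eta_1)$ is symmetric in $\eta_0,\eta_1$ and symmetric in $w_0,w_1$. Moreover, $\xi$ is constant.*

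*Proof.* Let $c\in K_p$ and $\omega\in\bigwedge^pW^*$. By $(*)$ there is a relation with components $u_j^*(c_j\omega+\chi_j+\cdots)$, where $\chi_j\in\Phi_{p+1}$. Put $X_s=w_s\otimes\eta_s$. The part of weight $p+1$ of the relation, taken at the point $X_0$ and evaluated on $X_1,\dots,X_p$, reads
$$\sum_{s=1}^p\omega\big(w_1,\dots,Q_{\varphi^s}(X_0,X_s),\dots,w_p\big)=-\sum_j(\eta_0\eta_1\cdots\eta_p)_j\,\chi_j(w_0,\dots,w_p).$$
Here $\varphi^s\in K_1$ is the product of $c$ and of $\eta_1,\dots,\eta_p$ with $\eta_s$ omitted.

By (6), the left side is $\sum_s\omega(w_1,\dots,Dw_s,\dots,w_p)$ for an endomorphism $D$ which is independent of $\omega,w_1,\dots,w_p$ and satisfies
$$D\equiv\sum_j(c\,\eta_1\cdots\eta_p)_j\,\Gamma_j(w_0\otimes\eta_0)\pmod{\mathbb C\cdot\mathrm{Id}} .$$
The right side is unchanged when $\eta_0$ and $\eta_1$ are exchanged. Since $p<r$, the Lie algebra $\mathfrak{gl}(W)$ acts faithfully on $\bigwedge^pW^*$. Hence $D$ is unchanged too.

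We have $K_p\cdot L^{p-1}=K_1$ by Lemma 2.2. So (6) gives, for every $\varphi\in K_1$,
$$Q_\varphi(w_0\otimes\eta_0,w_1\otimes\eta_1)-Q_\varphi(w_0\otimes\eta_1,w_1\otimes\eta_0)=\lambda(w_0)\,w_1,$$
where the linear form $\lambda$ depends on $\varphi,\eta_0,\eta_1$. The left side is skew in $w_0,w_1$, because $Q_\varphi$ is symmetric. Therefore $\lambda=0$, and both symmetries follow.

Next suppose that $\sum_i\varphi^i\eta^i=0$, with $\varphi^i\in K_1$ and $\eta^i\in L$. For $X=w_0\otimes\eta_0$, formula (6) gives
$$\sum_iQ_{\varphi^i}(X,w_1\otimes\eta^i)=\Big(\sum_i\langle\varphi^i,\partial_X\eta^i\rangle\Big)w_1 .$$
This is symmetric in $w_0,w_1$. As $r\ge2$, the scalar factor vanishes, and by linearity it vanishes for all $X$.

Thus, for each $X$, there is $s\in\mathbb C^d$ with $\langle\varphi,\partial_X\eta\rangle=\langle\varphi\eta,s\rangle$ for all $\varphi\in K_1$ and $\eta\in L$. This means that $\partial_X\eta-s\eta\in L$, or
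$$\partial_X\xi=\operatorname{diag}(s)\,\xi+\xi A$$
for some $n\times n$ matrix $A$. The entries listed in (4) are constant. The first $n$ rows give $A=-\operatorname{diag}(s_1,\dots,s_n)$. Row $n+1$ and the first column then show that all the $s_j$ are equal. Hence $\partial_X\xi=0$. ∎

### 3.3. A flatness criterion and the case $d=2n$

**Lemma 3.2.** *The web is isomorphic to $\mathcal T(\xi)$ in each of the following cases.*

*(a) There is an invertible formal matrix $g$ at $o$ with $\mathrm d(gm_\alpha)=0$ for all $\alpha$.*

*(b) $n\ge3$, and at each point $x$ there is $\gamma\in T_x^*M\otimes\operatorname{End}W$ with $\mathrm dm_\alpha=\gamma\wedge m_\alpha$ for all $\alpha$.*

*Proof.* If $\gamma\wedge m_\alpha=0$, then $\gamma$ vanishes on $\ker m_\alpha$. These kernels span $T_xM$, so $\gamma\mapsto(\gamma\wedge m_\alpha)_\alpha$ is an injective bundle map. It has a holomorphic left inverse.

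In case (a), the formal solution $\gamma=-g^{-1}\mathrm dg$ of $\mathrm dm_\alpha=\gamma\wedge m_\alpha$ therefore converges. It satisfies $\mathrm d\gamma=\gamma\wedge\gamma$.

In case (b), $\gamma$ is holomorphic for the same reason, and $(\mathrm d\gamma-\gamma\wedge\gamma)\wedge m_\alpha=0$. So $\mathrm d\gamma-\gamma\wedge\gamma$ vanishes on each $\ker m_\alpha$. As $n\ge3$, any two vectors of the dual frame lie in a common kernel. Again $\mathrm d\gamma=\gamma\wedge\gamma$.

In both cases $\mathrm dg=-g\gamma$ has an invertible holomorphic solution. Then $gm_\alpha=\mathrm dx_\alpha$ for some coordinates $x_\alpha$, and $gl_j=\mathrm d\sum\xi_{j\alpha}x_\alpha$. ∎

**Proposition 3.3.** *If $n\ge3$ and $d=2n$, then $\mathcal T\simeq\mathcal T(\xi)$.*

*Proof.* Here $\kappa=2$. The space $K_2$ is spanned by a vector $c$ with no zero entry, and $K_1=cL$. With the notation of §3.2, put
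$$\tau(\eta,\eta',\eta'')(w,w')=Q_{c\eta}(w\otimes\eta',w'\otimes\eta'')=\sum_j(c\eta\eta'')_j\,\Gamma_j(w\otimes\eta')w' .$$
The second equality is (6) with $\xi$ constant. Together with Proposition 3.1, it shows that $\tau$ is symmetric in $\eta,\eta',\eta''$ and in $w,w'$.

For $\omega\in\Phi_2$, take a relation with components $u_j^*(c_j\omega+\chi_j+\cdots)$, where $\chi_j\in\Phi_3$. Restricted to $W\otimes\eta\simeq W$, its part of weight $3$ is
$$\mathcal L_S\omega=-\sum_j\eta_j^3\chi_j,\qquad S(w)=\tfrac12\tau(\eta,\eta,\eta)(w,w).$$
Polarize in $\eta$ and apply Lemma 2.4(a). It follows that $\tau$ factors through the product map $\operatorname{Sym}^3L\to\mathbb C^d$. So there are symmetric bilinear maps $S_j:W\times W\to W$ with
$$\tau(\eta,\eta',\eta'')=\sum_j(c\eta\eta'\eta'')_jS_j .$$

Comparing the two expressions for $\tau$, we see that the vector with entries $S_j(\pi_jX,\cdot)-\Gamma_j(X)$ is orthogonal to $cL^2$. This space is the hyperplane of vectors with sum zero. So the entries have a common value $\gamma(X)$. Since $S_j$ is symmetric, (5) gives $\mathrm dl_j=-\Gamma_j\wedge l_j=\gamma\wedge l_j$ at $x$. Lemma 3.2(b) applies. ∎

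## 4. Algebraization

In §§4.1–4.3 we assume that the points of $\xi$ lie on a rational normal curve. We extend the web to a family of foliations parametrized by $\mathbb P^1$, and measure its failure to be parallelizable by a formal vector field. The relations of highest weight force this field to vanish, unless $(n,p,d)$ is exceptional. We then construct the exceptional webs and conclude.

### 4.1. Interpolation

After a constant change of coframe and a rescaling of the $G_j$, we have $l_j=l(\theta_j)$, where the $\theta_j\in\mathbb C$ are distinct constants and
$$l(t)=\sum_{\alpha=0}^\nu t^\alpha m_\alpha .$$
Put $P(t)=\prod(t-\theta_j)$. Then $K_k$ consists of the vectors $\big(f(\theta_j)/P'(\theta_j)\big)_j$ with $\deg f\le d-2-k\nu$. The first assertion below is known [Pa], [BD].

**Lemma 4.1.** *For each $t\in\mathbb P^1$, the system $l(t)=0$ defines a foliation $\mathcal F_t$. If $(\Omega_j)\in Z^p$, the form*
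$$\Omega(t)=\sum_j\frac{P(t)}{t-\theta_j}\,\Omega_j$$
*has degree at most $d-2$ in $t$ and is pulled back from the leaf space of $\mathcal F_t$.*

*Proof.* Let $X_\alpha(w)$, for $w\in W$, be the frame dual to the $m_\alpha$. For finite $t$, the kernel of $l(t)$ is spanned by the fields $X_{\alpha+1}(w)-tX_\alpha(w)$. The value of $\mathrm dl(t)$ on two of them is a polynomial in $t$ of degree at most $n+1<d$. It vanishes at the $\theta_j$, hence identically. The case $t=\infty$ follows by continuity.

By (3), at each point we have $\Omega_j=l(\theta_j)^*f(\theta_j)/P'(\theta_j)$, where $f$ is a polynomial of degree at most $d-2-p\nu$ with values in $\bigwedge^pW^*$. Lagrange's formula gives $\Omega(t)=l(t)^*f(t)$. So $\Omega(t)$ is killed by contraction with vectors tangent to $\mathcal F_t$. Being closed, it is a pull-back. ∎

### 4.2. A normal form

Choose coordinates $x_0,\dots,x_\nu\in W$ with $\mathrm dx_\alpha=m_\alpha$ at $o$. For $t\ne\infty$, let $y$ be the first integral of $\mathcal F_t$ which equals $x_0$ on the $x_0$-axis. For $t\ne0$, let $\tilde y$ be the one which equals $x_\nu$ on the $x_\nu$-axis. Their Taylor coefficients at $o$ are entire functions of $t$ and of $1/t$ respectively.

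Both $y$ and $z=t^\nu\tilde y$ have linear part $\sum t^\alpha x_\alpha$. Therefore $z=(\exp\Xi)(y)$ for a formal vector field $\Xi=\sum_{s\ge2}\Xi_s$ on $W$. Here $\Xi_s$ is homogeneous of degree $s$, with coefficients holomorphic on $\mathbb C^*$.

We may replace $y$ by $y+f(t,y)$ and $\tilde y$ by $\tilde y+\tilde f(1/t,\tilde y)$, where $f,\tilde f$ are entire in their first variable and homogeneous of degree $s$ in the second. This leaves the lower terms of $\Xi$ unchanged and adds $t^{-(s-1)\nu}\tilde f-f$ to $\Xi_s$. By induction on $s$ we obtain *formal* first integrals $y,\tilde y$ for which
$$\Xi_s=\sum_{0<j<(s-1)\nu}t^{-j}\,\Xi_{s,j}.\tag{7}$$

A closed relation gives $\Omega(t)=y^*a=z^*b$, where $a=\sum a_k$ and $b=\sum b_k$ are closed formal $p$-forms on $W$, decomposed by weight. Hence
$$a=\exp(\mathcal L_\Xi)\,b .\tag{8}$$
The form $a_k$ contains only non-negative powers of $t$. Since $t^{2-d}\Omega(t)$ is regular at infinity and $\tilde y=t^{-\nu}z$, the form $b_k$ contains only powers with exponent at most $d-2-k\nu$. For $k=\kappa+h$, this bound is $\varepsilon-h\nu$.

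Let $\omega\in\Phi_\kappa$ and $0\le i\le\varepsilon$. By $(*)$, some relation has leading part $\big(\theta_j^i\,\omega/P'(\theta_j)\big)_j$ at $o$. For this relation, Lagrange's formula gives
$$a_k=b_k=0\quad(k<\kappa),\qquad a_\kappa=b_\kappa=t^i\omega .\tag{9}$$

### 4.3. Vanishing of the obstruction

**Proposition 4.2.** *If $(n,p,d)$ is not exceptional, then $\Xi=0$ and $\mathcal T\simeq\mathcal T(\xi)$.*

*Proof.* Suppose that $\Xi\ne0$. Let $s$ be minimal with $\Xi_s\ne0$, and put $N=(s-1)\nu$. By (7), $N\ge2$. For the relation (9), the part of weight $\kappa+s-1$ of (8) is
$$a_{\kappa+s-1}=b_{\kappa+s-1}+t^i\mathcal L_{\Xi_s}\omega .\tag{10}$$
So the last term contains no power $t^q$ with $\varepsilon-N<q<0$.

*Assume first that $\varepsilon\le N-2$.* Given $0<j<N$, take $i=\min(\varepsilon,j-1)$. Then $\varepsilon-N<i-j<0$, so $\mathcal L_{\Xi_{s,j}}\omega=0$ for all $\omega\in\Phi_\kappa$. By Lemma 2.4(a), $\Xi_s=0$, a contradiction.

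*Assume now that $\varepsilon>N-2$.* This forces $s=2$, $\varepsilon=\nu-1$ and $\nu\ge2$. Then $d=(\kappa+1)\nu+1$, and $\kappa>p$ because $(n,p,d)$ is not exceptional.

Write $D_j=\mathcal L_{\Xi_{2,j}}$, with $D_j=0$ unless $0<j<\nu$. The form $b_{\kappa+1}$ contains only negative powers of $t$, so (10) determines it:
$$b_{\kappa+1}=-\sum_{j>i}t^{i-j}D_j\omega .$$
The part of weight $\kappa+2$ of (8) is
$$a_{\kappa+2}=b_{\kappa+2}+\mathcal L_{\Xi_2}b_{\kappa+1}+t^i\big(\mathcal L_{\Xi_3}+\tfrac12\mathcal L_{\Xi_2}^2\big)\omega .$$
Write the operator in parentheses as $\sum_m t^{-m}H_m$. For $1\le q\le\nu$, the power $t^{-q}$ occurs in neither $a_{\kappa+2}$ nor $b_{\kappa+2}$. Hence
$$H_{i+q}\,\omega=\sum_{j>i}D_{i+q-j}D_j\,\omega\qquad(0\le i\le\nu-1,\ 1\le q\le\nu).$$
For $0<h<\nu$, subtract the equation for $(i,q)=(h,h)$ from the one for $(h-1,h+1)$. What remains is $D_h^2\omega=0$, for all $\omega\in\Phi_\kappa$. Since $\kappa>p$, Lemma 2.4(b) gives $\Xi_2=0$, a contradiction.

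So $\Xi=0$ and $y=z$. Write $\mathrm dy=g\,l(t)$ and $\mathrm dz=\tilde g\,l(t)$. The invertible formal matrices $g$ and $\tilde g$ have coefficients entire in $t$ and in $1/t$ respectively. They are equal, hence independent of $t$. Thus $\mathrm d(gm_\alpha)=0$ for all $\alpha$, and Lemma 3.2(a) applies. ∎

### 4.4. Exceptional webs

*Proof of Theorem 1.4.* In all exceptional cases $\rho_p=\sigma_p=\binom rp(d-p\nu-1)$. So it suffices to produce this many closed relations. We use the fact that the tangent webs of a Grassmannian web have the form $\mathcal T(\xi)$. Indeed, in the chart of §1.2, the planes through a fixed point satisfy an equation $\sum s_\alpha x_\alpha=\text{const}$.

*The case $p=1$, $n+2\le d\le2n-1$.* On $W^n$ put
$$u_\alpha=x_\alpha\ \ (\alpha\le n),\qquad u_j=\sum_\alpha f_{j\alpha}(x_\alpha)\ \ (j>n),$$
where $f_{n+1,\alpha}=\mathrm{Id}$ and the other $f_{j\alpha}$ are generic germs $(W,0)\to(W,0)$. Differentiating the components of these equations gives $r(d-n)$ independent closed relations.

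The conjugacy class of $(Df_{d1})^{-1}Df_{d2}$ is an invariant of the tangent web. It is that of $\mathrm{Id}-\phi_B^{-1}\phi_{B'}$ for the two blocks used at the end of the proof of Proposition 2.3. It is scalar for a Grassmannian web and constant for a parallelizable one. For generic $f_{j\alpha}$ it is neither.

*The case $\nu\ge2$, $d=(p+1)\nu+1$.* Superscripts on $u$ and $x$ now denote components in the basis $e_1,\dots,e_r$ of $W$. Choose distinct numbers $\theta_j$ and put $u_j=u(\theta_j)$, where
$$u(t)=\sum_{\alpha=0}^\nu t^\alpha x_\alpha+t^{\nu+1}(x_\nu^1)^2\,e_2 .$$

Consider the closed forms $t^i\,\mathrm du^I(t)$, for $|I|=p$ and $0\le i\le\nu-1$. They have degree at most $d-2$ in $t$, unless $i=\nu-1$ and $2\in I$. In that case we replace the factor $t^{\nu-1}\mathrm du^2$ by
$$\mathrm d\big(t^{\nu-1}u^2-(u^1)^2\big).$$
This has degree at most $2\nu-1$, so the bound $d-2$ holds again. Each of the resulting forms $\Omega(t)$ gives a closed relation $\big(\Omega(\theta_j)/P'(\theta_j)\big)_j$. These $\nu\binom rp$ relations have independent values at the origin.

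Suppose that the web is isomorphic to a Grassmannian web at a plane $H$. An $n$-plane containing $H$ cuts each of the $d$ germs along a smooth curve, and we may prescribe the tangent of the first curve. The hyperplanes of this $n$-plane form a submanifold of dimension $n$ on which every $u_j$ has rank one. So our web has such a submanifold $Y$ through $0$, with $\mathrm du_1(T_0Y)=\mathbb Ce_1$.

The map $(\mathrm du_1,\dots,\mathrm du_n)$ identifies $T_0Y$ with a product of $n$ lines. At $0$, the map $\mathrm du_{n+1}$ is a combination of $\mathrm du_1,\dots,\mathrm du_n$ with nonzero scalar coefficients, and it has rank one on $T_0Y$. So all these lines equal $\mathbb Ce_1$.

Hence $Y$ is a graph over the coordinates $s_\alpha=x_\alpha^1$, with $x_\alpha^2=q_\alpha(s)+O(|s|^3)$ and $q_\alpha$ quadratic. On $Y$, the component $u_j^2$ is a function of $u_j^1$. So there are constants $c_j$ with
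$$\sum_\alpha\theta_j^\alpha q_\alpha(s)+\theta_j^{\nu+1}s_\nu^2=c_j\Big(\sum_\alpha\theta_j^\alpha s_\alpha\Big)^2 .$$
Recall that $L$ consists of the vectors of values of polynomials of degree at most $\nu$. Comparing coefficients gives $(c_j\theta_j^i)_j\in L$ for $0\le i<2\nu$, and $(c_j\theta_j^{2\nu}-\theta_j^{\nu+1})_j\in L$.

Since $d\ge\nu+2$, the first conditions show successively that $c_j=c(\theta_j)$ for a polynomial $c$ with $\deg(t^ic)\le\nu$ for all $i<2\nu$. As $\nu\ge2$, this forces $c=0$. The last condition then says that $(\theta_j^{\nu+1})_j\in L$, which is false.

Finally, if the web were parallelizable, it would be isomorphic to its tangent web at $0$, which is Grassmannian. ∎

### 4.5. Proofs of the remaining statements

*Proof of Theorem 1.3.* Condition 3 implies condition 1 by §2.2. The exterior derivative maps $A^p$ into $Z^{p+1}$ with kernel $Z^p$. So condition 1 implies condition 2, by formula (1) and the bounds of §3.1.

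Assume condition 2. If $d\ge2n$, Chapter 3 provides a constant extremal configuration $\xi$. We conclude by Proposition 3.3 if $n\ge3$ and $d=2n$, and by Proposition 4.2 otherwise.

If $d<2n$, then $p=1$ and $d=n+1$, since $(n,p,d)$ is not exceptional. Integrating a basis of $Z^1$ gives $W$-valued first integrals $v_j$ with $\sum v_j=0$. The leading parts of this basis span $R_1$, so each $v_j$ is a submersion by Lemma 2.1. In the coordinates $v_1,\dots,v_n$, the web is $\mathcal T(\xi)$ for $n+1$ points in general position. These lie on a rational normal curve. ∎

*Proof of Corollary 1.5.* The map $\mathrm d:A^0\to Z^1$ is onto, with kernel of dimension $d-1$. By (1), $\dim A^0=\rho_0$ if and only if $\dim Z^1=\sigma_1$. Apply Theorems 1.3 and 1.4 with $p=1$. ∎

*Proof of Corollary 1.6.* Each nonzero linear form on $\mathbb C^N$ gives a nonzero element of $Z^1$. So $N\le\sigma_1=rn+r(r+1)/2$.

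In case of equality, every element of $Z^1$ arises in this way, and the web is $\mathcal T(\xi)$ by Theorem 1.3. We normalize $\xi$ as in (4). Then $Z^1=(K_1\otimes\Phi_1)\oplus(K_2\otimes\Phi_2)$, where $K_2=\mathbb Cc$, $K_1=cL$, and $c$ has no zero entry.

Summing the first $n$ components of these relations and integrating, we recover the linear functions of $\mathbb C^N$ restricted to $X$. They are spanned by the linear forms in $x_1,\dots,x_n$ and by the functions $\sum_{\alpha\le n}c_\alpha q(x_\alpha)$, where $q$ is any quadratic form on $W$. It remains to rescale the $x_\alpha$. ∎
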